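\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gk}{\mathfrak{g}_k}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Uh}{\widehat{U}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
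\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\art}{\operatorname{art}}

\begin{document}
\title{Brauer Groups of CM K3 Surfaces and CM Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orr and Skorobogatov proved that the Brauer groups of K3 surfaces and abelian varieties with complex multiplication (CM) satisfy uniform bounds over number fields of degree at most $d$, and they asked for expressions for these bounds. We determine the best bounds up to constant factors, with no hypothesis on the CM order. For K3 surfaces, the largest order of $\Br X/\Br_0X$ is $\asymp d^2\log\log d$. Using the recently established zero-free half-plane for Dedekind zeta functions, we show that the largest N\'eron--Severi discriminant and the largest number of Galois invariant geometric Brauer classes are both $\asymp(d\log\log d)^2$. For abelian varieties of dimension $g$, the latter number is $\asymp(d\log\log d)^{g(g-1)}$.
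\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
Let $X$ be a K3 surface or an abelian variety over a number field $k\subset\C$. Then $X$ has \textbf{complex multiplication (CM)} if the Mumford--Tate group of its cohomology is commutative. Put $\Xb=X_{/\overline{k}}$ and $\gk=\Gal(\overline{k}/k)$. The Brauer group of $X$ has subgroups
\[ \Br_0X=\operatorname{im}(\Br k\to\Br X),\qquad \Br_1X=\ker\bigl(\Br X\to(\Br\Xb)^{\gk}\bigr). \]

Skorobogatov and Zarhin \cite{SZ08} proved that $(\Br\Xb)^{\gk}$ is finite, and that $\Br X/\Br_0X$ is finite when $X$ is a K3 surface. For K3 surfaces, Shafarevich \cite{Sh96} conjectured that $|\disc\NS\Xb|$ is bounded in terms of $[k:\Q]$, and V\'arilly-Alvarado \cite{VA17} conjectured that $\#(\Br X/\Br_0X)$ is bounded in terms of $[k:\Q]$ and the lattice $\NS\Xb$. Both conjectures are known in the CM case. This paper determines how the bounds grow with the degree.

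Below, $d\geq3$ is an integer, and a variety is \textbf{in degree $d$} if it is defined over a number field of degree at most $d$. Implied constants are absolute unless a dependence is indicated.

\subsection{The Brauer Degree Theorem}
Letting $X$ range over the CM K3 surfaces in degree $d$, put
\[ B(d)=\sup\#(\Br X/\Br_0X),\qquad I(d)=\sup\#(\Br\Xb)^{\gk},\qquad S(d)=\sup|\disc\NS\Xb|. \]
Let $I_g(d)$ be the supremum of $\#(\Br\Xb)^{\gk}$ over the torsors $X$ under $g$-dimensional CM abelian varieties in degree $d$.

\begin{thm}[Orr--Skorobogatov {\cite[Cor. B.1, C.1, C.2]{OS18}}]
The quantities $B(d)$, $I(d)$, $S(d)$ and $I_g(d)$ are finite.
\end{thm}
\noindent
Their proof gives no rate of growth, and after stating Corollaries C.1 and C.2 they pose the problem of finding explicit expressions for the constants.

Two special cases have been studied. For K3 surfaces with CM by a maximal order $\OO_E$, Valloni gave an algorithm listing the possible groups $(\Br\Xb)^{\gk}$ \cite{Va21} and computed the least degree of a field of definition up to a bounded factor \cite{Va23}. From the first of these results Monnet \cite{Mo25} derived explicit bounds of the shape $O_{E,\epsilon}(d^{2+\epsilon})$ for $\#(\Br X/\Br_1X)$. For geometrically Kummer surfaces of Picard rank $20$, Balestrieri, Johnson and Newton \cite{BJN23} allowed arbitrary orders and obtained the bound $O(|\disc\NS\Xb|^2d^4)$, and under GRH the bound $O(d^{12}(\log d)^4)$. They also proved an effective form of Shafarevich's conjecture in Picard rank $20$.

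Our first theorem covers all CM fields and all orders.

\begin{thm}[Brauer Degree Theorem]\label{BDT}
a) We have $B(d)\asymp d^2\log\log d$. \\
b) Let $X_{/k}$ be any CM K3 surface. For all sufficiently large $d$ there is a number field $k'\supset k$ with $[k':\Q]\leq d$ and
\[ \#(\Br X_{/k'}/\Br_0X_{/k'})\gg_X d^2\log\log d. \]
\end{thm}
\noindent
By part b), the bound cannot be improved by fixing the Picard rank or the CM field. Theorem \ref{BDT} is the K3 analogue of the theorem of Clark--Pollack \cite{CP15} and Breuer \cite{Br10} that the torsion of CM elliptic curves has maximal order $d\log\log d$.

\subsection{Discriminants and Invariant Classes}
The functions $I$ and $S$ grow slightly faster than $B$.

\begin{thm}\label{K3INV}
a) Every CM K3 surface $X$ in degree $d$ satisfies
\[ |\disc\NS\Xb|\cdot\#(\Br X/\Br_0X)\ll(d\log\log d)^2. \]
b) We have $S(d)\asymp I(d)\asymp(d\log\log d)^2$.
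\end{thm}

\begin{thm}\label{AVINV}
For all $g\geq2$ we have $I_g(d)\asymp_g(d\log\log d)^{g(g-1)}$.
\end{thm}
\noindent
In both cases the exponent is twice the Hodge number $h^{2,0}$.

These two theorems use the zero-free half-plane for Dedekind zeta functions proved in the 2026 preprints \cite{CT26} and \cite{Liu26}, stated below as Theorem \ref{QRH}. Theorem \ref{BDT} is independent of it. So are the upper bounds of Theorem \ref{K3INV} with $O_\epsilon(d^{2+\epsilon})$ in place of $(d\log\log d)^2$: see Proposition \ref{WEAK}. Given Theorem \ref{QRH}, the constants in all our upper bounds are effectively computable (Remark \ref{EFF}). We do not compute their numerical values.

\subsection{The Lattice Comparison Theorem}
The transcendental lattice of a CM K3 surface is a lattice in a CM field of degree at most $20$. Its ring of multipliers may be nonmaximal, and the lattice need not be invertible over that ring. The next result lets us avoid classifying such lattices.

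\begin{thm}[Lattice Comparison Theorem]\label{LCT}
Let $\Lambda$ be a lattice in a number field $E$, and let $G\subset\widehat{\OO}_E^{\times}$ be a subgroup that stabilizes $\Lambda\otimes\widehat{\Z}$. If $(E/\OO_E)^G$ is finite, then so is $(E/\Lambda)^G$, and
\[ \#(E/\Lambda)^G\ \bigm|\ \#(E/\OO_E)^G. \]
\end{thm}
\noindent
For the period lattice of a CM elliptic curve with its Galois action, this comparison with the maximal order is a case of the Isogeny Torsion Theorem of Bourdon and Clark \cite{BC20}.

Theorem \ref{LCT} reduces our upper bounds to bounding the largest ideal $\ii$ modulo which a Galois character is trivial. We do this in two ways. In \S4 and \S5 we compute local indices and apply the class number formula. To obtain a single factor of $\log\log d$, we also show that the resulting estimate for $\Br X/\Br_0X$ can be improved by a factor of $p$ at each prime $p>20$ that divides the norm of the relative discriminant of the CM field. In \S6 we construct instead an algebraic number $u\neq1$ of small height with $u\equiv1\pmod{\ii}$. Theorems \ref{K3INV} and \ref{AVINV} are deduced in \S7.

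\section{Preliminaries}

\subsection{Foundations}
Number fields are subfields of $\C$. For a number field $K$, let $D_K$ be the absolute value of its discriminant, $h_K$ its class number, $\kappa_K$ the residue of $\zeta_K(s)$ at $s=1$, and $\A_K^\times$ its group of \emph{finite} id\`eles. We write $N\fa$ for the absolute norm of an ideal. If $K\subset k$ are totally imaginary, then the Artin map $\art\colon\A_k^\times\to\gk^{\operatorname{ab}}$ is surjective, and
\begin{equation}\label{CFT}
[\A_K^\times:K^\times N_{k/K}\A_k^\times]\leq[k:K].
\end{equation}

Let $X_{/k}$ be a K3 surface or an abelian variety. Put $H=H^2(X(\C),\Z(1))$ and $\NS=\NS\Xb$. The integral cohomology of $X(\C)$ is torsion-free, so $H\otimes\Q/\Z=H^2(\Xb,\Q/\Z(1))$. The Kummer sequence gives an isomorphism of Galois modules
\begin{equation}\label{KUMMER}
\Br\Xb\cong(H/\NS)\otimes\Q/\Z.
\end{equation}

Now let $X$ be a CM K3 surface, with transcendental lattice $T=\NS^\perp\subset H$. As $H$ is unimodular, $H/\NS$ is the dual lattice $T^\vee$, and
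\[ \delta:=[T^\vee:T]=|\disc\NS|. \]
By Zarhin \cite{Za83}, the algebra $E$ of Hodge endomorphisms of $T\otimes\Q$ is a CM field of degree at most $20$. We may identify $T\otimes\Q$ with $E$ so that the intersection form is
\[ (x,y)\mapsto\Tr_{E/\Q}(\alpha x\overline{y}), \]
with $\alpha$ in the maximal totally real subfield $F$. We embed $E$ in $\C$ through its action on $H^{2,0}$. Let $\dd\subset\OO_F$ be the discriminant of $E/F$, so that $D_E=D_F^2N\dd$. Let $U(\Q)$, $U(\A)$ and $\Uh$ be the subgroups of $E^\times$, $\A_E^\times$ and $\widehat{\OO}_E^\times$ defined by $u\overline{u}=1$.

\begin{thm}[Rizov \cite{Ri05}; see {\cite[\S2]{Va23}}]\label{RIZOV}
If $k\supset E$, then $\gk$ acts on $T\otimes\widehat{\Z}$ through a continuous character $\rho\colon\gk\to\Uh$. For $t\in\A_k^\times$ and $s=N_{k/E}t$ we have
\[ \rho(\art t)\in U(\Q)\cdot(s/\overline{s})^{\pm1}, \]
where the sign depends only on normalizations.
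\end{thm}
\noindent
We call $X$ \textbf{fully defined} over $k$ if $k$ contains the Galois closure of $E$ and $\gk$ acts trivially on $\NS$. In that case we put $G=\rho(\gk)$.

\subsection{The Order of the Brauer Group}

\begin{lemma}\label{REDUCE}
Let $X_{/k}$ be a CM K3 surface. There is an extension $k'/k$ of degree $O(1)$ over which $X$ is fully defined, and
\[ \#(\Br X/\Br_0X)\ll\#(\Br X_{/k'}/\Br_0X_{/k'}). \]
\end{lemma}
\begin{proof}
The group $\gk$ acts on $\NS=\operatorname{Pic}\Xb$ through a finite subgroup $Q$ of $\GL_r(\Z)$ with $r\leq20$. By Minkowski's theorem $\#Q=O(1)$, which gives $k'$. The group $\Br_1X/\Br_0X$ embeds in $H^1(Q,\NS)$. The latter is killed by $\#Q$ and generated by at most $20\#Q$ elements, so it has order $O(1)$. Finally, the image of $\Br X$ in $\Br\Xb$ lies in the image of $\Br X_{/k'}$.
\end{proof}
\noindent
The relation between the discriminant and the descent of invariant Brauer classes is studied in general by Colliot-Th\'el\`ene and Skorobogatov \cite{CTS13}. We need the following simple case.

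\begin{prop}\label{ORDER}
If $X$ is fully defined over $k$, then
\[ \delta\cdot\#(\Br X/\Br_0X)=\#(E/T)^G,\qquad(\Br\Xb)^{\gk}\cong(E/T^\vee)^G. \]
\end{prop}
\begin{proof}
The second assertion is (\ref{KUMMER}). For the first, $H^1(\gk,\NS)=0$ gives $\Br_1X=\Br_0X$. The map $H^2(X,\Q/\Z(1))\to\Br X$ is onto by the Kummer sequence. The map $H^2(X,\Q/\Z(1))\to(H\otimes\Q/\Z)^{\gk}$ is onto by the Hochschild--Serre spectral sequence, because $H^1(\Xb,\Q/\Z(1))=0$ and the totally imaginary field $k$ has cohomological dimension $2$. Therefore
\[ \Br X/\Br_0X\cong(H\otimes\Q/\Z)^{\gk}/(\NS\otimes\Q/\Z). \]
The group $H\otimes\Q/\Z$ is the sum of its subgroups $\NS\otimes\Q/\Z$ and $T\otimes\Q/\Z=E/T$, and these meet in $T^\vee/T$. Galois acts trivially on the first subgroup, so the displayed quotient is $(E/T)^G/(T^\vee/T)$.
\end{proof}

\subsection{The Index of the Galois Image}
The next lemma is a crude form of the degree computations for K3 class fields in \cite{Va21}. It does not involve the CM order.

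\begin{lemma}\label{INDEX}
Suppose $X$ is fully defined over $k$ and $[k:\Q]\leq d$. Then $G$ is open in $\Uh$, and for all $\epsilon>0$,
\[ [\Uh:G]^2\,D_F\,N\dd\ll_\epsilon d^2D_E^\epsilon. \]
In particular $D_E\ll d^5$.
\end{lemma}
\begin{proof}
By Hilbert's Theorem 90, $s\mapsto s/\overline{s}$ maps $\A_E^\times$ onto $U(\A)$. By Theorem \ref{RIZOV} it maps $E^\times N_{k/E}\A_k^\times$ into $U(\Q)G$. So (\ref{CFT}) gives
\[ [U(\A):U(\Q)\Uh]\cdot[U(\Q)\Uh:U(\Q)G]\leq d. \]
The group $U(\Q)\cap\Uh$ consists of the roots of unity in $E$ and has bounded order. Hence the second factor is $\gg[\Uh:G]$, and the closed subgroup $G$ is open.

The same map induces a surjection from the class group of $E$ to $U(\A)/U(\Q)\Uh$. By Theorem 90 again, each class in the kernel contains an ideal fixed by conjugation. Such an ideal is the product of an ideal of $F$ and some distinct primes ramified in $E/F$. If there are $\omega$ ramified primes, the first factor is therefore at least $h_E/(2^\omega h_F)$.

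We have $2^\omega\ll_\epsilon D_E^\epsilon$. The regulators of $E$ and $F$ have bounded ratio, so the class number formula gives
\[ h_E/h_F\asymp(D_FN\dd)^{1/2}\kappa_E/\kappa_F. \]
The Brauer--Siegel theorem in bounded degree \cite{Br47} gives $\kappa_E\gg_\epsilon D_E^{-\epsilon}$ and $\kappa_F\ll_\epsilon D_F^\epsilon$. This proves the inequality. The last assertion follows because $D_E\leq(D_FN\dd)^2$.
\end{proof}

\section{Proof of the Lattice Comparison Theorem}
\noindent
We prove a local statement that also applies to abelian varieties. Let $v$ be the valuation on $\overline{\Q}_p$ with $v(p)=1$.

\begin{prop}\label{LOCAL}
Let $\Lambda$ be a lattice in an $r$-dimensional $\Q_p$-vector space $V$. Let $G\subset\GL(\Lambda)$ be a subgroup that is diagonalizable over a finite extension of $\Q_p$, with nontrivial characters $\chi_1,\dots,\chi_r$. Put $a_j=\min_{g\in G}v(\chi_j(g)-1)$. \\
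a) We have $\#(V/\Lambda)^G\leq p^{a_1+\dots+a_r}$. \\
b) If $p>r$, there is a $\Z_p$-linear combination $\xi$ of the operators $g-1$, $g\in G$, whose $j$th eigenvalue has valuation $a_j$ for every $j$.
\end{prop}
\begin{proof}
Choose $g_j\in G$ with $v(\chi_j(g_j)-1)=a_j$. The linear form
\[ \lambda_j(c_1,\dots,c_r)=\sum_{i=1}^rc_i\,\frac{\chi_j(g_i)-1}{\chi_j(g_j)-1} \]
has integral coefficients, and its $j$th coefficient is $1$. So $\lambda_1\cdots\lambda_r$ reduces to a nonzero polynomial of degree $r$ over $\overline{\mathbb{F}}_p$. Let $W$ be the ring of integers of a finite unramified extension of $\Q_p$ whose residue field has more than $r$ elements; take $W=\Z_p$ if $p>r$. Then there is $c\in W^r$ at which every $\lambda_j$ is a unit. The $j$th eigenvalue of $\xi=\sum_ic_i(g_i-1)$ has valuation $a_j$, which proves b).

The operator $\xi$ kills the submodule $(V/\Lambda)^G\otimes W$ of $(V\otimes W)/(\Lambda\otimes W)$. The kernel of $\xi$ on the larger module has $W$-length $v(\det\xi)=a_1+\dots+a_r$. Tensoring with $W$ preserves lengths, and a) follows.
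\end{proof}
\noindent
In the setting of Theorem \ref{LCT}, the finite group $(E/\OO_E)^G$ is $\ii^{-1}/\OO_E$, where
\begin{equation}\label{IDEF}
\ii=\prod_{\PP}\PP^{\min_{g\in G}\operatorname{ord}_\PP(g-1)}.
\end{equation}
Apply Proposition \ref{LOCAL} to $V=E\otimes\Q_p$. The characters come from the embeddings $E\to\overline{\Q}_p$, so $a_1+\dots+a_r=v(N\ii)$. As this holds for all $p$, the order of $(E/\Lambda)^G$ divides $N\ii$. This proves Theorem \ref{LCT}.

\section{The Congruence Ideal}
\noindent
In this section $X$ is a CM K3 surface that is fully defined over $k$. The group $G$ is open in $\Uh$, so (\ref{IDEF}) defines a nonzero ideal $\ii$ of $\OO_E$, the \textbf{congruence ideal} of $X_{/k}$. We have $\overline{\ii}=\ii$, since $\overline{g}-1=-\overline{g}(g-1)$. Proposition \ref{ORDER} and Theorem \ref{LCT} give
\begin{equation}\label{DIVIDES}
\delta\cdot\#(\Br X/\Br_0X)\ \bigm|\ N\ii,\qquad\#(\Br\Xb)^{\gk}\ \bigm|\ N\ii.
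\end{equation}

For a prime $\pp$ of $F$, let $\OO_\pp=\OO_E\otimes_{\OO_F}\OO_{F_\pp}$. Let $U_\pp\subset\OO_\pp^\times$ be the group of elements of norm one, and let $U_\pp(\ii)$ be the subgroup of elements congruent to $1$ modulo $\ii$. For a prime number $p$, put
\[ U_p=\prod_{\pp\mid p}U_\pp,\qquad U_p(\ii)=\prod_{\pp\mid p}U_\pp(\ii), \]
and let $G_p\subset U_p(\ii)$ be the projection of $G$. Let $\ii_p$, $\dd_p$, $\delta_p$ and $\beta_p$ be the $p$-parts of $\ii$, $\dd$, $\delta$ and $\#(\Br X/\Br_0X)$. Finally, put
\[ P_p=\prod_{\PP\mid\ii_p}\Bigl(1-\frac1{N\PP}\Bigr)^{-1},\qquad P=\prod_pP_p. \]
The words split, inert and ramified refer to the extension $E/F$.

\subsection{Local Indices}

\begin{lemma}\label{LOCIND}
We have $N\ii_p\leq[U_p:U_p(\ii)]^2P_p\,c_p$. Here $c_2=8^{20}$, and for odd $p$ the number $c_p$ is the product of the norms of the ramified primes $\pp\mid p$ with $\ii\OO_\pp\neq\OO_\pp$.
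\end{lemma}
\begin{proof}
We treat one prime $\pp\mid p$ with $\ii\OO_\pp\neq\OO_\pp$ at a time. Put $q=N\pp$ and $j=[U_\pp:U_\pp(\ii)]$.

\textbf{Split Case}: As $\overline{\ii}=\ii$, we have $\ii\OO_\pp=\pp^a\OO_\pp$, of norm $q^{2a}$. Here $U_\pp\cong\OO_{F_\pp}^\times$ and $j=q^a(1-1/q)$, so $q^{2a}=j^2(1-1/q)^{-2}$.

\textbf{Inert Case}: Again $\ii\OO_\pp=\pp^a\OO_\pp$. The map $s\mapsto s/\overline{s}$ identifies $(\OO_E/\pp^a\OO_E)^\times/(\OO_F/\pp^a)^\times$ with $U_\pp/U_\pp(\ii)$. So $j=q^a(1+1/q)$ and $q^{2a}\leq j^2$.

\textbf{Ramified Case}: Let $\PP$ be the maximal ideal of $\OO_\pp$ and write $\ii\OO_\pp=\PP^b$, of norm $q^b$. Write $E_\PP=F_\pp(\theta)$, where $\overline{\theta}=-\theta$ and $\operatorname{ord}_\pp\theta^2\in\{0,1\}$. If $p$ is odd, then $\theta^2$ is a uniformizer of $F_\pp$. For $y\in\OO_{F_\pp}$ put
\begin{equation}\label{CAYLEY}
u(y)=\frac{1+2\theta y}{1-2\theta y}\in U_\pp.
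\end{equation}
Since $2\theta\in\PP$, the difference $u(y)-u(y')$ is a unit times $4\theta(y-y')$. Put $c=\operatorname{ord}_\PP(4\theta)$. Then the $u(y)$ occupy at least $q^{(b-c)/2}$ classes modulo $\PP^b$, so $q^b\leq j^2q^c$. If $p$ is odd, then $c=1$. If $p=2$, then $q^c\leq\#(\OO_\pp/8\OO_\pp)$, and the product of these numbers over $\pp\mid2$ is at most $8^{20}$.
\end{proof}

\subsection{A Saving at the Ramified Primes}
For odd $p$ we have $c_p\mid N\dd_p$, so the results so far give $\beta_p\leq[U_p:G_p]^2P_pN\dd_p$. We now use the intersection form to improve this.

\begin{prop}\label{SAVING}
If $p>20$ and $p\mid N\dd$, then
\[ \beta_p\leq[U_p:G_p]^2P_p\,\frac{N\dd_p}{p}. \]
\end{prop}
\begin{proof}
Put $V=E\otimes\Q_p$ and $T_p=T\otimes\Z_p$. By Proposition \ref{ORDER}, (\ref{DIVIDES}) and Lemma \ref{LOCIND},
\[ \delta_p\beta_p=\#(V/T_p)^{G_p}\leq N\ii_p\leq[U_p:U_p(\ii)]^2P_p\,c_p. \]
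This gives the result if any one of the following conditions fails: \\
(i) $c_p=N\dd_p$; \\
(ii) $[U_p(\ii):G_p]$ is prime to $p$; \\
(iii) $\#(V/T_p)^{G_p}=N\ii_p$; \\
(iv) $\delta_p=1$. \\
We assume all four and derive a contradiction. Fix a ramified prime $\pp\mid p$, and keep the notation $q,\PP,b,\theta$ of the preceding proof. By (i) we have $b\geq1$. We view $\OO_\pp$ as a direct factor of $\OO_E\otimes\Z_p$, with idempotent $e$.

Step 1: The elements $g-1$ with $g\in U_\pp(\ii)$ represent every class in $\PP^b/\PP^{b+1}$. Indeed, let $g\in U_\pp$ with $g\equiv1\pmod\PP$ and $g\neq1$. Then $g+1$ is a unit. Conjugation negates $(g-1)/(g+1)$, so this quotient lies in $\theta F_\pp$, and $\operatorname{ord}_\PP(g-1)$ is odd. By (\ref{IDEF}) we get $b=2a+1$ for some $a\geq0$. The elements $u(y)$ of (\ref{CAYLEY}) with $y\in\pp^a\OO_{F_\pp}$ now give all the classes.

Step 2: Let $F_0$ be the maximal unramified subextension of $F_\pp/\Q_p$, and let $W\subset\OO_\pp$ be its ring of integers. We claim that the closed subring
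\[ \mathcal{R}=\{z\in\OO_E\otimes\Z_p\mid zT_p\subset T_p\} \]
contains $W$, and in particular $e$. Take $\xi$ as in Proposition \ref{LOCAL}b); it generates $\ii\otimes\Z_p$. The group $(V/T_p)^{G_p}$ is contained in $\xi^{-1}T_p/T_p$, which has order $N\ii_p$. By (iii) the two groups are equal. This means that
\[ (g-1)\xi^{-1}\in\mathcal{R}\quad\text{for all }g\in G_p. \]
The factor $U_\pp(\ii)$ of $U_p(\ii)$ is a pro-$p$ group, so by (ii) it lies in $G_p$. For $g$ in this factor, $(g-1)\xi^{-1}$ has component zero away from $\pp$. By Step 1, $\mathcal{R}\cap\OO_\pp$ therefore surjects onto $\OO_\pp/\PP$. For $z\in\mathcal{R}\cap\OO_\pp$, the powers $z^{q^i}$ converge to the Teichm\"uller representative of $z$. So $\mathcal{R}$ contains all Teichm\"uller representatives, and these span $W$ over $\Z_p$.

Step 3: We now have $T_p=eT_p\oplus(1-e)T_p$, and the sum is orthogonal because $\overline{e}=e$. By (iv), $eT_p$ is self-dual for the intersection form. It is a $W$-lattice in $E_\PP$, and $F_0/\Q_p$ is unramified. Hence it is also self-dual for the $F_0$-bilinear form
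\[ \langle x,y\rangle=\Tr_{E_\PP/F_0}(\alpha x\overline{y}). \]
So the determinant of this form in any $F_0$-basis has even valuation. On the other hand, $E_\PP=F_\pp\oplus\theta F_\pp$ is an orthogonal decomposition. The forms on the two summands are
\[ \Tr_{F_\pp/F_0}(2\alpha xy)\quad\text{and}\quad\Tr_{F_\pp/F_0}(-2\alpha\theta^2xy). \]
The determinant is thus a square times $N_{F_\pp/F_0}(-\theta^2)$. This norm has valuation $1$, because $\theta^2$ is a uniformizer and $F_\pp/F_0$ is totally ramified. This is a contradiction.
\end{proof}

\section{Proof of the Brauer Degree Theorem}

\subsection{An Euler Product}

\begin{lemma}\label{EULER}
With the notation of \S4, we have $P\ll_\epsilon D_E^\epsilon\log\log(30N\ii)$.
\end{lemma}
\begin{proof}
Put $z=\log(30N\ii)$ and $s=1+1/\log z\in(1,2)$. At most $z$ primes of norm exceeding $z$ divide $\ii$, and together they contribute a bounded factor to $P$. For the remaining primes,
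\[ \sum_{N\PP\leq z}\bigl(N\PP^{-1}-N\PP^{-s}\bigr)\leq(s-1)\sum_{N\PP\leq z}\frac{\log N\PP}{N\PP}\ll1, \]
by Mertens' estimate over $\Q$ and the bound $[E:\Q]\leq20$. Hence $P\ll\zeta_E(s)$. The convexity bound \cite{Ra59} gives $(s-1)\zeta_E(s)\ll_\epsilon D_E^\epsilon$.
\end{proof}

\begin{prop}\label{WEAK}
a) If $X$ is fully defined over $k$ and $[k:\Q]\leq d$, then $N\ii\ll_\epsilon d^{2+\epsilon}$. \\
b) For every CM K3 surface $X$ in degree $d$, both $\delta\cdot\#(\Br X/\Br_0X)$ and $\#(\Br\Xb)^{\gk}$ are $O_\epsilon(d^{2+\epsilon})$.
\end{prop}
\begin{proof}
a) We have $\prod_p[U_p:G_p]\leq[\Uh:G]$. Lemmas \ref{LOCIND}, \ref{INDEX} and \ref{EULER} give
\[ N\ii\ll[\Uh:G]^2P\,N\dd\ll_\epsilon d^2D_E^{2\epsilon}\log\log(30N\ii). \]
The claim follows because $D_E\ll d^5$ and $\epsilon$ is arbitrary. \\
b) Combine part a) with Lemma \ref{REDUCE} and (\ref{DIVIDES}).
\end{proof}

\subsection{The Upper Bound}
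By Lemma \ref{REDUCE} we may assume that $X$ is fully defined over $k$, with $[k:\Q]\leq d$. Let $R$ be the product of the primes $p>20$ that divide $N\dd$. Use Proposition \ref{SAVING} at these primes, and use (\ref{DIVIDES}) and Lemma \ref{LOCIND} at the others. With Lemma \ref{INDEX} we get
\[ \#(\Br X/\Br_0X)\ll[\Uh:G]^2P\,\frac{N\dd}{R}\ll_\epsilon\frac{d^2PD_E^\epsilon}{D_FR}. \]
The number $N\dd_2$ is bounded, and $N\dd_p\leq p^{10}$ for odd $p$. So $D_E=D_F^2N\dd\ll(D_FR)^{10}$. Lemma \ref{EULER} and Proposition \ref{WEAK}a) give $P\ll_\epsilon D_E^\epsilon\log\log d$. Therefore
\[ \#(\Br X/\Br_0X)\ll_\epsilon D_E^{2\epsilon-1/10}\,d^2\log\log d. \]
Taking $\epsilon=1/20$ gives $B(d)\ll d^2\log\log d$.

\subsection{The Lower Bound}
As in \cite{Br10}, we use a level divisible by many small split primes. Fix $X$ and enlarge $k$ so that $X$ is fully defined over it. Constants in this subsection depend on $X$. Call a prime $\pp$ of $F$ \emph{good} if it splits in $E$ and lies over a prime $p$ for which $T\otimes\Z_p$ is an $\OO_E$-module. All but finitely many split primes are good. Fix a good prime $\pp_0$.

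For large $d$, let $\nn_0$ be the product of the good primes of norm at most $\frac12\log d$. The prime ideal theorem gives $N\nn_0\leq d^{1/2+o(1)}$. Write $\varphi(\nn)=\#(\OO_F/\nn)^\times$, and put $\nn=\pp_0^a\nn_0$, with $a\geq0$ maximal subject to $[k:\Q]\varphi(\nn)\leq d$. Then $\varphi(\nn)\gg d$.

The image of $\Uh$ in $(\OO_E/\nn\OO_E)^\times$ has order $\varphi(\nn)$. So the field $k'$ cut out by $\rho$ modulo $\nn$ has $[k':\Q]\leq d$. Its absolute Galois group fixes a subgroup of $E/T$ isomorphic to $\OO_E/\nn\OO_E$. By Proposition \ref{ORDER},
\[ \#(\Br X_{/k'}/\Br_0X_{/k'})\geq\frac{(N\nn)^2}{\delta}\gg d^2\prod_{\pp\mid\nn_0}\Bigl(1-\frac1{N\pp}\Bigr)^{-2}. \]
Up to a bounded factor, the last product is $\prod(1-1/N\PP)^{-1}$ over all primes $\PP$ of $E$ of norm at most $\frac12\log d$. By Mertens' theorem for $E$ \cite{Ro99} it is $\asymp\log\log d$. This proves Theorem \ref{BDT}b). Applying it to the Fermat quartic over $\Q$ gives the lower bound in part a).

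\section{Congruences for CM Characters}

\subsection{Counting Ideals}
The following theorem extends a result of OpenAI \cite{OAI26} to all number fields.

\begin{thm}[Cureton--Thorner \cite{CT26}, Liu \cite{Liu26}]\label{QRH}
For every number field $K$, the function $\zeta_K(s)$ has no zeros with $\operatorname{Re}s>31/32$.
\end{thm}
\noindent
In this section all fields other than $k$ have degree at most $m$, and constants may depend on $m$. We use two standard consequences of a zero-free half-plane. The explicit formula \cite{LO77} (see also \cite{FSW26}) gives
\begin{equation}\label{PIT}
\sum_{N\pp\leq t}\log N\pp=t+O\bigl(t^{31/32}\log^2(D_Kt)\bigr)\qquad(t\geq2).
\end{equation}
The Borel--Carath\'eodory and three circles theorems, applied to the logarithm of $(s-1)\zeta_K(s)/(s+1)$ as in \cite[Thm. 14.2]{Ti86}, give
\begin{equation}\label{LIND}
\frac{s-1}{s+1}\,\zeta_K(s)\ll_\epsilon\bigl(D_K(2+|\operatorname{Im}s|)\bigr)^\epsilon\qquad(\operatorname{Re}s\geq63/64).
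\end{equation}

\begin{lemma}\label{COUNT}
a) For $z\geq(\log3D_K)^{200}$ we have
\[ \kappa_K\asymp\frac1{\log z}\prod_{N\pp\leq z}\Bigl(1-\frac1{N\pp}\Bigr)^{-1}. \]
b) For each $\eta>0$ there is a constant $C_\eta$ with the following property. If $b\geq16$ is a multiple of $D_K$ and $x\geq C_\eta b^\eta$, then $\OO_K$ has $\gg x/\log\log b$ ideals whose norm is squarefree, prime to $b$ and at most $x$.
\end{lemma}
\begin{proof}
a) For $t\geq z$ the error term in (\ref{PIT}) is $O(t^{0.99})$. Partial summation gives
\[ \sum_{z<N\pp\leq t}\frac1{N\pp}=\log\frac{\log t}{\log z}+O(1). \]
Let $t\to\infty$ and use Mertens' theorem $\prod_{N\pp\leq t}(1-1/N\pp)^{-1}\sim e^\gamma\kappa_K\log t$ \cite{Ro99}. \\
b) Let $a_p$ be the number of primes of $K$ of norm $p$. The ideals whose norm is squarefree and prime to $b$ have Dirichlet series
\[ Z(s)=\prod_{p\nmid b}(1+a_pp^{-s})=\zeta_K(s)\,Y(s)\prod_{\pp\mid b}(1-N\pp^{-s}), \]
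where
\[ Y(s)=\prod_{p\nmid b}\Bigl((1+a_pp^{-s})\prod_{\pp\mid p}(1-N\pp^{-s})\Bigr). \]
Each factor of $Y(s)$ is $1+O(p^{-2\operatorname{Re}s})$, and at $s=1$ it is at least $(1-1/p)^m$. So $Y(s)\ll1$ for $\operatorname{Re}s\geq63/64$, and $Y(1)\gg1$. In that half-plane the product over $\pp\mid b$ is $O_\epsilon(b^\epsilon)$. Moving the contour to $\operatorname{Re}s=63/64$ and using (\ref{LIND}), we find that the sum over these ideals satisfies
\[ \sum_{N\fa\leq x}\Bigl(1-\frac{N\fa}x\Bigr)=\frac1{2\pi i}\int_{(2)}\frac{Z(s)x^s}{s(s+1)}\,ds=\frac x2\operatorname*{Res}_{s=1}Z(s)+O_\eta\bigl(x^{63/64}b^{\eta/128}\bigr). \]
Put $z=(\log3b)^{200}$. Only $O(\log b)$ primes divide $b$, so part a) gives
\[ \operatorname*{Res}_{s=1}Z(s)\gg\frac1{\log z}\prod_{\pp\mid b,\ N\pp>z}\Bigl(1-\frac1{N\pp}\Bigr)\gg\frac1{\log\log b}. \]
If $C_\eta$ is large, the main term is at least twice the error term.
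\end{proof}

\subsection{The Congruence Bound}
Let $L\subset k$ be a CM field that is Galois over $\Q$, with group $\Gamma$. Complex conjugation is a central element $c\in\Gamma$. A \textbf{type} is a nonzero function $n\colon\Gamma\to\{0,\pm1\}$ with $n(c\tau)=-n(\tau)$. Put
\[ |n|=\sum_{\tau\in\Gamma}|n(\tau)|,\qquad s^n=\prod_{\tau\in\Gamma}\tau(s)^{n(\tau)}\quad(s\in\A_L^\times). \]
A continuous character $\rho\colon\gk\to\widehat{\OO}_L^\times$ \textbf{has type $n$} if $\rho\overline{\rho}=1$ and
\[ \rho(\art t)\in L^\times\cdot(N_{k/L}t)^n\quad\text{for all }t\in\A_k^\times. \]

\begin{thm}\label{CONG}
Suppose $[k:\Q]\leq d$ and $\rho$ has type $n$. If $\ii$ is a nonzero ideal of $\OO_L$ with $\rho\equiv1\pmod\ii$, then
\[ N\ii\ll(d\log\log d)^{|n|}. \]
\end{thm}
\noindent
The proof turns two small ideals in the same class into a number of small height, a device used for class groups by Ellenberg and Venkatesh \cite{EV07}. Discriminant bounds like the one in Step 3 are known for CM abelian varieties: see Tsimerman \cite{Ts18}, and Greenberg's earlier finiteness result under GRH, reported in \cite[p. 384]{BFGR06}.

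\begin{proof}
Let $\Sigma=\{\gamma\in\Gamma\mid n(\tau\gamma)=n(\tau)\text{ for all }\tau\}$, and let $K=L^\Sigma$. As $c\notin\Sigma$, the field $K$ is totally imaginary. We identify $\Gamma/\Sigma$ with the set of embeddings $K\to L$. For an element, id\`ele or fractional ideal $y$ of $K$, put
\[ \Psi(y)=\prod_{\tau\in\Gamma/\Sigma}\tau(y)^{n(\tau)}, \]
an object of the same kind for $L$. Then $s^n=\Psi(N_{L/K}s)$ and $\Psi(y)\overline{\Psi(y)}=1$.

Step 1: For each nonzero ideal $\fa\subset\OO_K$, choose an id\`ele $s_\fa$ that generates $\fa$ and has component $1$ at the primes not dividing $\fa$. Call $\fa$ and $\fb$ \emph{equivalent} if $s_\fa/s_\fb\in K^\times N_{k/K}\A_k^\times$. By (\ref{CFT}) there are at most $d$ equivalence classes.

Suppose $s_\fa/s_\fb\in K^\times N_{k/K}t$. Then $\rho(\art t)=u^{-1}\Psi(s_\fa/s_\fb)$ for some $u\in L^\times$. The values of $\rho$ are units of norm one, so
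\begin{equation}\label{UEQ}
u\OO_L=\Psi(\fa/\fb),\qquad u\overline{u}=1.
\end{equation}
In particular all conjugates of $u$ have absolute value $1$. If $N\fa\,N\fb$ is prime to $N\ii$, then $\Psi(s_\fa/s_\fb)$ has component $1$ at the primes dividing $\ii$, and so $u\equiv1\pmod\ii$.

Step 2: Let $p\nmid D_K$. Fix a prime $\PP$ of $L$ over $p$, and normalize the valuations $v_{\sigma\PP}$ so that $v_{\sigma\PP}(p)=1$. For a prime $\pp$ of $K$ of norm $p$, exactly one embedding $\tau_\pp\in\Gamma/\Sigma$ carries $\pp$ into $\PP$. Hence
\begin{equation}\label{VALEQ}
v_{\sigma\PP}(\Psi(\pp))=n(\sigma\tau_\pp)\qquad(\sigma\in\Gamma).
\end{equation}
This function of $\sigma$ is nonzero. By the definition of $\Sigma$ it determines $\tau_\pp$, and so it determines $\pp$. An ideal of squarefree norm has at most one prime factor over each $p$, and that factor has norm $p$. It follows that $\Psi$ is injective on the ideals whose norm is squarefree and prime to $D_K$.

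Step 3: We show that $D_K\ll d^{\,a}$ for a constant $a>0$. In bounded degree, the discriminant of a Galois closure is at most a fixed power of the discriminant of the field. Apply (\ref{PIT}) to the Galois closure of $K$. It shows that more than $d$ primes of size $(d\log3D_K)^{O(1)}$ split completely in $K$. So there are two of them, $p_1\neq p_2$, lying under equivalent primes $\pp_1,\pp_2$ of $K$. Let $u$ be as in Step 1 for this pair.

By (\ref{UEQ}) and (\ref{VALEQ}), $p_1p_2u$ is an algebraic integer whose conjugates all have absolute value $p_1p_2$. So the Galois closure $M\subset L$ of $\Q(u)$ has $D_M\leq(p_1p_2)^{O(1)}$. Every $\gamma\in\Gal(L/M)$ fixes $u$, so (\ref{VALEQ}) at $p_1$ gives $n(\gamma\tau)=n(\tau)$ for all $\tau$. As $\Gal(L/M)$ is normal in $\Gamma$, it follows that $\Gal(L/M)\subset\Sigma$. Thus $K\subset M$, and
\[ D_K\leq D_M\leq(d\log3D_K)^{O(1)}. \]
This gives the claim.

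Step 4: Put $b=16D_KN\ii$ and $\eta=1/(2a+2m)$. Let
\[ x=C(d\log\log b+b^\eta), \]
with $C$ a large constant. By Lemma \ref{COUNT}b), more than $d$ ideals of $\OO_K$ have norm squarefree, prime to $b$ and at most $x$. Choose two distinct equivalent ones, $\fa$ and $\fb$, and let $u$ be as in Step 1. Then $u\equiv1\pmod\ii$, and $u\neq1$ by Step 2. The ideal
\[ \fc=\prod_{\substack{\tau\in\Gamma/\Sigma\\ n(\tau)=-1}}\tau(\fa)\OO_L\ \prod_{\substack{\tau\in\Gamma/\Sigma\\ n(\tau)=1}}\tau(\fb)\OO_L \]
has norm $(N\fa\,N\fb)^{|n|/2}\leq x^{|n|}$. By (\ref{UEQ}), $(u-1)\fc$ is a nonzero integral ideal, and it is divisible by $\ii$. Every conjugate of $u-1$ has absolute value at most $2$, so
\[ N\ii\leq2^mx^{|n|}. \]
Since $x\geq d$ and $|n|\leq m$, Step 3 now gives $b\ll x^{a+m}$. Substituting in the definition of $x$, we get $x\ll d\log\log x+x^{1/2}$. Hence $x\ll d\log\log d$, and the theorem follows.
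\end{proof}

\section{Proofs of Theorems \ref{K3INV} and \ref{AVINV}}

\subsection{The Upper Bounds for K3 Surfaces}
By Lemma \ref{REDUCE} we may assume that $X$ is fully defined over $k$. Let $L\subset k$ be the Galois closure of $E$. By Theorem \ref{RIZOV}, the character $\rho\colon\gk\to\Uh\subset\widehat{\OO}_L^\times$ has a type $n$ with support $\Gal(L/E)\cup c\Gal(L/E)$. Thus $|n|=2[L:E]$. Let $\ii\subset\OO_E$ be the congruence ideal. The ideal $\ii\OO_L$ has norm $(N\ii)^{[L:E]}$, so Theorem \ref{CONG} gives
\[ N\ii\ll(d\log\log d)^2. \]
By (\ref{DIVIDES}), this proves Theorem \ref{K3INV}a) and both upper bounds in Theorem \ref{K3INV}b).

\subsection{The Upper Bound for Abelian Varieties}
Constants in this subsection depend on $g$. Let $X_{/k}$ be a torsor under a $g$-dimensional CM abelian variety $A$, in degree $d$. Translations act trivially on cohomology, so $\Br\Xb\cong\Br\Ab$ as Galois modules. We may thus take $X=A$.

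The algebra $\End(\Ab)\otimes\Q$ contains a product $E$ of CM fields with $\dim_\Q E=2g$. Let $\Phi$ be the CM type, that is, the set of $g$ homomorphisms $E\to\C$ that occur in $\operatorname{Lie}A_{/\C}$. Let $L$ be the field generated by the images of all $2g$ homomorphisms $E\to\C$. It is a Galois CM field of degree at most $(2g)!$; put $\Gamma=\Gal(L/\Q)$. All endomorphisms of $\Ab$ are defined over $k(A[3])$ \cite{Si92}. So after an extension of bounded degree we may assume that they are defined over $k$ and that $L\subset k$.

Then $\gk$ acts on the adelic Tate module through a character $\chi\colon\gk\to\widehat{\OO}_E^\times$. The main theorem of complex multiplication (\cite[\S7]{ST68}, \cite[\S9]{Mi06}) says that $\chi\overline{\chi}$ is the cyclotomic character and that, for each $\phi\colon E\to L$ and $t\in\A_k^\times$,
\[ \phi(\chi(\art t))\in L^\times\prod_{\tau\in\Gamma,\ \tau^{-1}\phi\in\Phi}\tau(N_{k/L}t)^{\pm1}. \]
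The sign is fixed by the normalization of the Artin map.

Choose an $E$-eigenbasis $(e_\phi)$ of $H^1(A(\C),\Q)\otimes L$. The vectors $e_\phi\wedge e_\psi$, for unordered pairs $\phi\neq\psi$, give a basis of $H\otimes L$. In \'etale cohomology, $\gk$ acts on $e_\phi\wedge e_\psi$ through
\[ \rho_{\phi\psi}=\frac{\chi\overline{\chi}}{\phi(\chi)\psi(\chi)}=\frac{\overline{\phi(\chi)}}{\psi(\chi)}. \]
Put $n_{\phi\psi}(\tau)=1-\mathbf{1}_\Phi(\tau^{-1}\phi)-\mathbf{1}_\Phi(\tau^{-1}\psi)$. If this function is nonzero, then $\rho_{\phi\psi}$ has type $\pm n_{\phi\psi}$.

We have $n_{\phi\psi}=0$ exactly when all $\Gamma$-conjugates of the line through $e_\phi\wedge e_\psi$ lie in $H^{1,1}$. By the Lefschetz theorem on $(1,1)$-classes and Galois descent, these lines span $\NS\otimes L$. So the characters of $\gk$ on $(H/\NS)\otimes L$ are the $\rho_{\phi\psi}$ with $n_{\phi\psi}\neq0$. The sums and products below run over these pairs.

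By Theorem \ref{CONG}, only finitely many ideals $\ii\subset\OO_L$ satisfy $\rho_{\phi\psi}\equiv1\pmod\ii$. Their least common multiple $\ii_{\phi\psi}$ satisfies
\[ N\ii_{\phi\psi}\ll(d\log\log d)^{|n_{\phi\psi}|}. \]
Let $\PP\mid p$ be a prime of $L$, with $v_\PP(p)=1$. By (\ref{KUMMER}) and Proposition \ref{LOCAL}a), the $p$-primary part of $(\Br\Ab)^{\gk}$ has length at most $\sum v_\PP(\ii_{\phi\psi})$. Average this over $\PP\mid p$ with weights $[L_\PP:\Q_p]/[L:\Q]$, and then combine all $p$. We obtain
\[ \#(\Br\Ab)^{\gk}\leq\prod(N\ii_{\phi\psi})^{1/[L:\Q]}. \]
For fixed $\tau$, we have $n_{\phi\psi}(\tau)\neq0$ exactly when both or neither of $\phi,\psi$ lie in $\tau\Phi$. There are $2\binom g2$ such pairs. So $\sum|n_{\phi\psi}|=g(g-1)[L:\Q]$, and $I_g(d)\ll(d\log\log d)^{g(g-1)}$.

\subsection{Sharpness}
We use imaginary quadratic fields in which all small primes are inert, as in Littlewood \cite{Li28}.

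\begin{lemma}\label{SMALLH}
For all sufficiently large $d$ there is an imaginary quadratic order $\OO$, of discriminant $\Delta$, such that $2\#\operatorname{Pic}\OO\leq d$ and $|\Delta|\gg(d\log\log d)^2$.
\end{lemma}
\begin{proof}
Put $y=\frac12\log d$. The Chinese remainder theorem gives a positive integer $D\leq8\cdot4^y\leq d$ such that $-D\equiv5\pmod8$ and $-D$ is a nonsquare modulo every odd prime $p\leq y$. Let $K=\Q(\sqrt{-D})$. Then $D_K\leq d$, and all primes $p\leq y$ are inert in $K$.

Apply Lemma \ref{COUNT}a) with $z=(\log3d)^{200}$. The primes over $p\leq y$ have norm $p^2$, so they contribute $O(1)$ to the product. The others contribute $O((\log z/\log y)^2)=O(1)$. Hence $\kappa_K\ll1/\log\log d$.

The order $\OO$ of conductor $2^a$ in $K$ has $\#\operatorname{Pic}\OO\asymp2^a\sqrt{D_K}\,\kappa_K=\sqrt{|\Delta|}\,\kappa_K$. For large $d$, the inequality $2\#\operatorname{Pic}\OO\leq d$ holds when $a=0$. For the largest $a$ for which it holds, we have $\sqrt{|\Delta|}\,\kappa_K\gg d$.
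\end{proof}
\noindent
Let $\OO\subset K$ be as in Lemma \ref{SMALLH}, and let $k$ be its ring class field, so that $[k:\Q]\leq d$. Choose an elliptic curve $C_{/k}$ with $C(\C)\cong\C/\OO$. Then $\gk$ acts on its adelic Tate module $\widehat{\OO}$ through $\widehat{\OO}^\times$. Put $A=C^g$. The K\"unneth formula gives
\[ H=\Z^g\oplus\End_\Z(\OO)^{\binom g2},\qquad\NS=\Z^g\oplus\OO^{\binom g2}, \]
with Galois acting on $\End_\Z(\OO)\otimes\widehat{\Z}$ by conjugation.

We have $\End_\Q(K)=K\oplus Kc$, where $c$ is complex conjugation. Projection to the second summand identifies $\End_\Z(\OO)/\OO$ with a fractional $\OO$-ideal $\mathfrak{m}$. Conjugation by $w\in\widehat{\OO}^\times$ becomes multiplication by $w/\overline{w}$. Since $w-\overline{w}\in\sqrt\Delta\,\widehat{\Z}$, this multiplication fixes the subgroup $\Delta^{-1/2}\mathfrak{m}/\mathfrak{m}$ of $K/\mathfrak{m}$, which has order $|\Delta|$. By (\ref{KUMMER}),
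\[ \#(\Br\Ab)^{\gk}\geq|\Delta|^{\binom g2}\gg_g(d\log\log d)^{g(g-1)}. \]

Now let $g=2$, and let $X_{/k}$ be the Kummer surface of $A$, a CM K3 surface. By \cite[Prop. 1.3]{SZ12}, $\Br\Xb\cong\Br\Ab$ as Galois modules, so $\#(\Br\Xb)^{\gk}\geq|\Delta|$. The lattice $\NS\Ab$ is the orthogonal sum of a hyperbolic plane and the lattice $\OO$ with the form $-\Tr_{K/\Q}(x\overline{y})$. So its discriminant has absolute value $|\Delta|$. The transcendental lattice of $X$ is that of $A$ with the form doubled \cite[Ch. 3]{Hu16}, and it has rank $2$. Hence $|\disc\NS\Xb|=4|\Delta|$.

This gives the lower bounds in Theorems \ref{K3INV} and \ref{AVINV} for large $d$. For bounded $d$ they hold because there are CM K3 surfaces, and CM abelian varieties of every dimension, over $\Q$. Both theorems are proved.

\begin{remark}\label{EFF}
The only ineffective input to the upper bounds is the estimate $\kappa_E\gg_\epsilon D_E^{-\epsilon}$ in Lemma \ref{INDEX}. Lemma \ref{COUNT}a) replaces it by the effective estimate $\kappa_E\gg1/\log\log(16D_E)$. So, given Theorem \ref{QRH}, all the upper bounds are effective.
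\end{remark}

\end{document}
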